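\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Short proofs for the Erd\H{o}s-Gy\'{a}rf\'{a}s function of Gallai-colorings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $g(n,p,q)$ be the least number of colors in an edge-coloring of $K_n$ that has no rainbow triangle and shows at least $q$ colors on every $K_p$. Li, Broersma and Wang proved, for $n\geq p$, that $g(n,p,p-1)=n-1$ if $p\geq 4$, that $g(n,p,p-2)=n-2$ if $p\geq 8$, and that $g(n,5,3)=\lceil\log_2 n\rceil$. Their proofs are case analyses based on Gallai's structure theorem. We give short self-contained proofs that do not use the structure theorem. Each one finds a monochromatic spanning tree in an auxiliary coloring. A single argument gives $g(n,p,p-c)=n-c$ for all $c\geq 1$ and $n\geq p\geq 4c$. This contains the first two results, and it also proves a conjecture of the same authors with the best possible bound on $p$.
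\end{abstract}

\section{Introduction}
\label{sec:intro}

An edge-coloring of $K_n$ is a {\it $(p,q)$-coloring} if at least $q$ colors appear on each $K_p$. The least number of colors in such a coloring is the Erd\H{o}s-Gy\'{a}rf\'{a}s function \cite{ErGy}. A {\it Gallai-coloring} is an edge-coloring of a complete graph in which no triangle has three different colors, and it is a {\it Gallai-$k$-coloring} if its colors lie in $[k]=\{1,\ldots,k\}$. Li, Broersma and Wang \cite{LBW} studied the least number $g(n,p,q)$ of colors in a Gallai-coloring of $K_n$ that is also a $(p,q)$-coloring.

As in \cite{LBW}, we work with the inverse function. Call a graph {\it $q$-colored} if its edges carry at most $q$ colors, and let $g^k_q(p)$ be the least $n$ that forces a $q$-colored $K_p$ in every Gallai-$k$-coloring of $K_n$. Thus $g(n,p,q+1)\leq k$ if and only if $n<g^k_q(p)$. We collect the main results of \cite{LBW} in one statement. Its parts are Theorems 1.4, 1.8, 1.10, 1.13 and 1.11 of that paper, in this order.

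\begin{theorem}[\cite{LBW}]\label{th:LBW}
The following hold.
\begin{itemize}
\item[{\rm (1)}] $g^k_q(p)\leq 2^{2k(p-2)/q+1}$ whenever $1\leq q\leq p-2$ and $k\geq q$.
\item[{\rm (2)}] $g^k_{p-2}(p)=k+2$ whenever $p\geq 4$ and $k\geq p-2$.
\item[{\rm (3)}] $g^k_{p-3}(p)=k+3$ whenever $p\geq 8$ and $k\geq p-3$.
\item[{\rm (4)}] $g^k_{k-1}(p)=p+1$ whenever $k=p-c$, $c\geq 1$ and $p\geq 2(8+c)^{c+1}-1$.
\item[{\rm (5)}] $g^k_2(5)=2^k+1$ whenever $k\geq 2$.
\end{itemize}
\end{theorem}

The numbers $g^k_q(p)$ were introduced by Beam and Budden \cite{BeBu} under the name weakened Gallai-Ramsey numbers, and the case $k=p-1$ of (2) is theirs. Budden and Wimbish \cite{BuWi} also proved the case $p=4$ of (2) and the case $k=3$ of (5). Fox, Grinshpun and Pach \cite{FoGP} found the order of magnitude of $g^k_q(p)$ for fixed $k\geq q\geq 2$ and large $p$. Wagner \cite{Wag} showed that every Gallai-$k$-coloring of $K_n$ has a $q$-colored subgraph of chromatic number at least $n^{q/k}$, which gives the analogue of (5) for chromatic number. For recent exact values, see \cite{AABD} and the references there.

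Most of the work in \cite{LBW} goes into parts (2)--(5). Each has its own inductive proof, which starts from Gallai's structure theorem \cite{Gallai,GySi} and examines how the colors can be distributed over the parts of a Gallai-partition. We prove all of Theorem~\ref{th:LBW} directly from the definition of a Gallai-coloring.

For part (1) we keep the idea of \cite{LBW}, which comes from Fox and Sudakov \cite{FoSu}. We only replace a recursion in many variables by one use of the pigeonhole principle, and count a little more carefully.

\begin{theorem}\label{th:general}
If $1\leq q\leq p-2$ and $k\geq q$, then $g^k_q(p)\leq 3^{\lfloor k(p-2)/q\rfloor}$.
\end{theorem}

Our main simplification is that parts (2), (3) and (4) have one short common proof.

\begin{theorem}\label{th:linear}
If $c\geq 2$, $p\geq 4(c-1)$ and $k\geq p-c$, then $g^k_{p-c}(p)=k+c$.
\end{theorem}

The cases $c=2$ and $c=3$ are exactly (2) and (3). Using $c+1$ in place of $c$ gives (4) under the weaker hypothesis $p\geq 4c$. Theorem~\ref{th:linear} also proves Conjecture 8.1 of \cite{LBW}, which predicts this equality for each $c$ and all sufficiently large $p$. We know of no earlier proof of that conjecture. The bound $4(c-1)$ cannot be lowered for any $c$ (Remark~\ref{re:sharp}).

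Part (5) follows at once from the next result, which lets us discard a color while keeping half of the vertices.

\begin{theorem}\label{th:bipartite}
Let $k\geq 2$. If a Gallai-$k$-coloring has no $2$-colored $K_5$, then for some $i\in[k]$ the edges of color $i$ form a (possibly empty) bipartite graph.
\end{theorem}

Theorems~\ref{th:linear} and \ref{th:bipartite} are proved by the same device. From a counterexample we build a second Gallai-coloring, and a monochromatic spanning tree of that coloring gives a contradiction.

Section~\ref{sec:prelim} contains the notation and two elementary lemmas. Theorem~\ref{th:general} is proved in Section~\ref{sec:general}, Theorem~\ref{th:linear} in Section~\ref{sec:linear}, and Theorems~\ref{th:bipartite} and \ref{th:LBW}(5) in Section~\ref{sec:K5}. These three sections are independent of one another. In Section~\ref{sec:remarks} we return to $g(n,p,q)$.

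\section{Preliminaries}
\label{sec:prelim}

Let $G$ be a Gallai-coloring of the complete graph on a set $V$. We write $\varphi(uv)$ for the color of the edge $uv$, and $C(S)$ for the set of colors on the edges inside $S\subseteq V$. The {\it defect} of a nonempty set $S$ is
$$d(S)=|S|-1-|C(S)|,$$
and we put $d(\emptyset)=0$. A set of $p$ vertices is $(p-c)$-colored if and only if its defect is at least $c-1$.

Both lemmas below are well known; see \cite{GySi}, and Lemma 2.3 and Corollary 2.2 of \cite{LBW}. We include the standard direct arguments.

\begin{lemma}\label{le:monotone}
If $S\subseteq T\subseteq V$, then $d(S)\leq d(T)$.
\end{lemma}

\begin{proof}
Single vertices have defect $0$, so it is enough to show that adding a vertex $v$ to a nonempty set $S$ brings at most one new color. If $x,y\in S$ and the edges $vx$, $vy$ had different colors outside $C(S)$, then the triangle $vxy$ would have three colors.
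\end{proof}

\begin{lemma}\label{le:tree}
Every Gallai-coloring on at least two vertices has a monochromatic spanning tree.
\end{lemma}

\begin{proof}
Let $H$ be a largest monochromatic tree, say of color $i$, and suppose that it misses a vertex $v$. No edge from $v$ to $H$ has color $i$, so $\varphi(vx)=\varphi(vy)$ for every edge $xy$ of $H$. As $H$ is connected, the edges from $v$ to $H$ form a monochromatic star. This star is larger than $H$, a contradiction.
\end{proof}

\section{A general upper bound}
\label{sec:general}

\begin{proof}[Proof of Theorem~\ref{th:general}]
In a Gallai-coloring of $K_n$ with $n\geq 2$, let $\Delta$ be the largest number of edges of one color at one vertex. Each triangle contains a pair of adjacent edges of equal color, and at most $(n-1)(\Delta-1)/2$ such pairs meet at any vertex. Hence $\binom n3\leq n(n-1)(\Delta-1)/2$, which gives $\Delta>n/3$.

Let $t=\lfloor k(p-2)/q\rfloor\geq 1$, and take a Gallai-$k$-coloring on a set $V_0$ of size $3^t$. For $j=0,\ldots,t$, choose $v_j\in V_j$ joined in one color $a_j$ to a set $V_{j+1}\subseteq V_j\setminus\{v_j\}$ with $|V_{j+1}|>|V_j|/3$. This is possible because $|V_j|>1$ for $j\leq t$. Finally choose $v_{t+1}\in V_{t+1}$. Then $\varphi(v_jv_l)=a_j$ whenever $j<l$. The $q$ most frequent colors account for at least $q(t+1)/k>p-2$ of the terms $a_0,\ldots,a_t$. Any $p-1$ of the corresponding vertices, together with $v_{t+1}$, span a $q$-colored $K_p$.
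\end{proof}

\section{Proof of Theorem \ref{th:linear}}
\label{sec:linear}

The key fact is that each unit of defect costs at most four vertices.

\begin{lemma}\label{le:four}
If $S\subseteq V$ and $d(S)<d(V)$, then there is a set $W\subseteq V\setminus S$ with $|W|\leq 4$ and $d(S\cup W)>d(S)$.
\end{lemma}

\begin{proof}
Choose a minimal $W\subseteq V\setminus S$ such that $T=S\cup W$ has $d(T)>d(S)$, and suppose that $|W|\geq 5$. By minimality and Lemma~\ref{le:monotone}, we have $d(T\setminus X)=d(S)$ for every nonempty $X\subseteq W$. One vertex raises the defect by at most one, so $d(T)=d(S)+1$.

Say that $X$ {\it covers} a color $i\in C(T)$ if every edge of color $i$ inside $T$ has an end in $X$, that is, if $i\notin C(T\setminus X)$. The equality $d(T)-d(T\setminus X)=1$ now says that
\begin{equation}\label{eq:cover}
\text{every $X\subseteq W$ with $1\leq |X|\leq 3$ covers exactly $|X|-1$ colors.}
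\end{equation}
For distinct $u,v\in W$, let $\psi(uv)$ be the unique color covered by $\{u,v\}$. A triple $\{u,v,w\}\subseteq W$ covers $\psi(uv)$, $\psi(uw)$ and $\psi(vw)$, but it covers only two colors. Hence $\psi$ is a Gallai-coloring on $W$. By Lemma~\ref{le:tree}, it has a spanning tree $H$ of some color $i$. By the definition of $\psi$, every edge of $G$ of color $i$ inside $T$ shares a vertex with every edge of $H$.

Since $H$ has at least five vertices, some $v\in W$ belongs to every pair of vertices that meets all edges of $H$. Indeed, any vertex of degree at least three will do. If there is none, then $H$ is a path $v_1v_2v_3v_4v_5\cdots$ and we take $v=v_2$, since a pair avoiding $v_2$ would have to contain $v_1$, $v_3$ and one of $v_4,v_5$. So $\{v\}$ covers the color $i$, contrary to \eqref{eq:cover}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:linear}]
For the lower bound we use the coloring from \cite{LBW}. On the vertex set $[k+c-1]$, give the edge $ij$ the color $\min\{i,j,k\}$. In each triangle, the two edges at the smallest vertex have equal colors. All $k$ colors appear, so the whole set has defect $c-2$. By Lemma~\ref{le:monotone}, there is no $(p-c)$-colored $K_p$.

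For the upper bound, take a Gallai-$k$-coloring on a set $V$ of size $k+c\geq p$. Then $d(V)\geq c-1$. Starting from the empty set and applying Lemma~\ref{le:four} at most $c-1$ times, we reach a set $S$ with $d(S)\geq c-1$ and $|S|\leq 4(c-1)\leq p$. By Lemma~\ref{le:monotone}, every set of $p$ vertices containing $S$ is $(p-c)$-colored.
\end{proof}

\begin{remark}\label{re:sharp}
The example given in \cite{LBW} for $c=3$ extends to show that the bound on $p$ is sharp for every $c\geq 2$. Take $c-1$ disjoint copies of $K_4$. Split each copy into two paths with three edges, and give every path a color of its own. For each $j\leq c-2$, join the $j$th copy to all later copies in one further color. This is a Gallai-coloring with $k=3c-4$ colors on $4(c-1)=k+c$ vertices. Every color appears on two disjoint edges, so deleting any vertex leaves a set of defect $c-2$. By Lemma~\ref{le:monotone}, we get $g^k_{p-c}(p)>k+c$ whenever $c<p<4(c-1)$.
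\end{remark}

\section{Proofs of Theorems \ref{th:bipartite} and \ref{th:LBW}(5)}
\label{sec:K5}

The first step below, which passes from odd cycles to triangles, resembles an argument in Section 6 of \cite{LBW}. There it is used for one color inside one part of a Gallai-partition. Here we use it for all colors at once.

\begin{proof}[Proof of Theorem~\ref{th:bipartite}]
Suppose that every color $i\in[k]$ contains an odd cycle, and let $T_i$ be the vertex set of a shortest one. This cycle has no chord of color $i$. If it has five consecutive vertices $v_1,\ldots,v_5$, then any two successive chords in the list
$$v_1v_3,\quad v_1v_4,\quad v_2v_4,\quad v_2v_5,\quad v_3v_5$$
form a triangle with an edge of color $i$. So these chords all have one color $j\neq i$, and the triangle $v_1v_4v_5$ gives $\varphi(v_1v_5)\in\{i,j\}$. This is a $2$-colored $K_5$. Hence every $T_i$ is a triangle.

Let $i\neq j$. The triangles $T_i$ and $T_j$ have no common edge. If they had a common vertex, then the triangles through that vertex would force $T_i\cup T_j$ to be a $K_5$ in colors $i$ and $j$. So they are disjoint. Let $X_{ij}$ be the set of vertices of $T_i$ that send an edge with a color outside $\{i,j\}$ to $T_j$. Only the colors $i$ and $j$ appear inside $(T_i\setminus X_{ij})\cup T_j$, and therefore $|X_{ij}|\geq 2$.

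Suppose that $x\in X_{ij}$ sends the color $s\notin\{i,j\}$ to $T_j$, and that $y\in X_{ji}$ sends the color $t\notin\{i,j\}$ to $T_i$. Then $\varphi(xy)\in\{s,j\}\cap\{t,i\}$, which forces $\varphi(xy)=s=t$. As $x$ and $y$ were arbitrary, all edges between $X_{ij}$ and $X_{ji}$ have one color
$$\psi(ij)\in[k]\setminus\{i,j\}.$$

For distinct $i,j,l$, the sets $X_{ij}\cap X_{il}$, $X_{ji}\cap X_{jl}$ and $X_{li}\cap X_{lj}$ are nonempty, because any two pairs in a triangle intersect. One vertex from each of these sets gives a triangle with colors $\psi(ij)$, $\psi(il)$ and $\psi(jl)$. Hence $\psi$ is a Gallai-$k$-coloring on the vertex set $[k]$. By Lemma~\ref{le:tree}, it has a spanning tree of some color $i$. But no edge at the vertex $i$ has color $i$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:LBW}(5)]
The lower bound comes from the usual product coloring \cite{LBW,Wag}. On $\{0,1\}^k$, color each edge by the first coordinate in which its ends differ. Given three words, look at the first coordinate in which they do not all agree. One word differs there from both others, so its two edges have equal colors. If a set of words uses only colors from $Q\subseteq[k]$, then its words have distinct restrictions to $Q$, so there are at most $2^{|Q|}$ of them. In particular, there is no $2$-colored $K_5$.

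For the upper bound, we show by induction that a Gallai-$k$-coloring with no $2$-colored $K_5$ has at most $2^k$ vertices. This is clear for $k=2$. For $k\geq 3$, Theorem~\ref{th:bipartite} splits the vertices into two sets, each of which uses at most $k-1$ colors and so has at most $2^{k-1}$ vertices.
\end{proof}

\section{Concluding remarks}
\label{sec:remarks}

In terms of the original function, Theorem~\ref{th:linear} says that $g(n,p,p-c)=n-c$ for $c\geq 1$ and $n\geq p\geq 4c$. The proof shows slightly more: in this range, a Gallai-coloring of $K_n$ is a $(p,p-c)$-coloring if and only if it uses at least $n-c$ colors. Theorem~\ref{th:LBW}(5) says that $g(n,5,3)=\lceil\log_2 n\rceil$ for $n\geq 5$.

Two further theorems announced in \cite{LBW}, Theorems 1.9 and 1.12, are lower bounds on $g^k_q(p)$ that need only the product colorings given there. We claim no simplification of these, and recall them for completeness. The coloring of $\{0,1\}^k$ above gives $g^k_q(p)>2^k$ when $2^q<p$. For the other bound, color an edge $xy$ on $[k+1]^2$ with $\min\{x_r,y_r\}$, where $r$ is the first coordinate in which $x$ and $y$ differ. This is a Gallai-$k$-coloring. A $q$-colored set has at most $q+1$ distinct first coordinates, each taken by at most $q+1$ of its vertices. Hence $g^k_q(p)>(k+1)^2$ when $(q+1)^2<p$.

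Li, Broersma and Wang also asked for the least $q$ such that $g(n,p,q)$ is linear in $n$. For $p\geq 4$, Theorem~\ref{th:linear} shows that it is at most $\lceil 3p/4\rceil$. Remark~\ref{re:sharp} limits only the range of the exact formula, and we do not know the true threshold.

\end{document}
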